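\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Sv}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Xl}{\X_{\mathrm{loc}}}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title[Fixed points and extinction probabilities]{Fixed points and extinction probabilities in branching processes with countably many types: connectedness and a trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set $S$ of fixed points of the progeny generating vector of a Galton--Watson process with countably many types, and its subset $\Ext$ of extinction probability vectors. We first determine the connected components of $S$. In the irreducible case, the $x$th entries of the fixed points form exactly the set $[q_x,\tilde q_x]\cup\{1\}$, where $\bm q$ and $\tilde{\bm q}$ are the global and partial extinction probability vectors. Next, we prove that an irreducible quasi-transitive process, with finite range and an offspring moment of order larger than one, has one, two, or continuum many extinction probability vectors. This establishes the trichotomy conjectured by Bertacchi, Braunsteins, Hautphenne and Zucca. An example on the lamplighter group disproves their further conjecture that the third case requires nonamenability.
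\end{abstract}

\maketitle

\section{Introduction}

A population whose members reproduce independently, with a law that depends on their type, is modelled by a \emph{multitype Galton--Watson branching process} (MGWBP). If the types are the vertices of a graph, one also speaks of a \emph{branching random walk} (BRW). With infinitely many types, the population can survive while leaving every finite set of types, so there are many notions of extinction.

Let $\X$ be the countable typeset and let $\bm Z_n=(Z_{n,x})_{x\in\X}$ count the individuals of each type in generation $n$. For $A\subseteq\X$, let $\Sv(A)$ be the event that infinitely many generations contain an individual with type in $A$. Let $q_x(A)$ be the probability that $\Sv(A)$ fails when the process starts from one individual of type $x$. The \emph{global} extinction probability vector is $\bm q:=\bm q(\X)$, and the \emph{partial} one, $\tilde{\bm q}$, records the probability of extinction in all finite sets. If $\bm G$ is the progeny generating vector, then
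\[
\Ext:=\{\bm q(A):A\subseteq\X\}\ \subseteq\ S:=\{\bm s\in[0,1]^\X:\bm G(\bm s)=\bm s\},
\]
and $\bm q$ is the least element of $S$ \cite{Moy}.

Bertacchi, Braunsteins, Hautphenne and Zucca \cite{BBHZ} developed a general theory of these two sets. We take up two questions raised in Section 7 of their paper.
\begin{itemize}
\item[\emph{(i)}] Which vectors between $\bm q$ and $\tilde{\bm q}$ are fixed points? (Section~\ref{sec:S})
\item[\emph{(ii)}] How many elements can $\Ext$ have if the process is spatially homogeneous? (Section~\ref{sec:Ext})
\end{itemize}

\medskip\noindent\textbf{Question \emph{(i)}.}
By \cite[Theorem 1]{BBHZ}, every fixed point of a non-singular process satisfies
\begin{equation}\label{gap}
s_x=1\quad\text{or}\quad s_x\le q_x(\{x\}),\qquad x\in\X.
\end{equation}
In the irreducible case this says that $s_x\in[q_x,\tilde q_x]\cup\{1\}$. Braunsteins and Hautphenne \cite[Theorem 1]{BH19} had shown that all these values occur for lower Hessenberg processes, and a continuum of fixed points between $\bm q$ and $\tilde{\bm q}$ was conjectured in general in \cite{BBHZ}. Later, Tan and Zhang \cite{TZ} found at least countably many fixed points for a class of translation invariant processes on $\mathbb N$.

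Theorem~\ref{th:S} shows that the gaps in \eqref{gap} are the only obstruction to connecting two fixed points, for reducible as well as irreducible processes. This proves the conjecture. It also shows that $|\Ext|<|S|<\infty$ is impossible, which answers another question in \cite{BBHZ}.

\medskip\noindent\textbf{Question \emph{(ii)}.}
The set $\Ext$ can be uncountable, for instance for BRWs on trees \cite{BZ20}. Theorem 4 of \cite{BBHZ} counts the vectors generated by a \emph{regular} family of sets of types, and Example 1 there shows that $\Ext$ can have any finite size or be countably infinite. For quasi-transitive BRWs such as those of Stacey \cite{Sta}, it is conjectured in \cite{BBHZ} that $\Ext$ has one, two, or uncountably many elements, and that the last case occurs only for nonamenable processes.

Theorem~\ref{th:tri}, our main result, proves this trichotomy for irreducible processes with finite range and a moment of order $1+\delta$; these include the BRWs of \cite{Sta}. It concerns the whole of $\Ext$ and needs no regular family. Nor does it assume that the mean matrix is symmetric or that the group is unimodular. It is a nonlinear counterpart of the fact that the Poisson boundary of a homogeneous Markov chain is trivial or non-atomic \cite{KW}. Example 1 shows that the statement about amenability is false.

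\medskip
Section~\ref{sec:prel} contains definitions and a preliminary lemma. The results are stated in Sections~\ref{sec:S} and~\ref{sec:Ext}, followed by examples in Section~\ref{sec:ex} and open questions in Section~\ref{sec:open}. The proofs are gathered in Section~\ref{sec:proofs}.

Inequalities between vectors are componentwise, $[0,1]^\X$ carries the product topology, and $\bm s^{\bm z}:=\prod_xs_x^{z_x}$. We write $\pr_x$ and $\E_x$ for the process started from one individual of type $x$, and $\cc$ for the cardinality of the continuum. Results of \cite{BBHZ} are numbered as in its arXiv version of November 2020.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}
Each individual has finitely many children, and $G_x(\bm s):=\E_x[\bm s^{\bm Z_1}]$. The map $\bm G$ is continuous and nondecreasing. Let $M=(m_{xy})$, with $m_{xy}:=\E_x[Z_{1,y}]$, be the mean matrix, and draw an edge from $x$ to $y$ when $m_{xy}>0$. We write $x\to y$ if there is a directed path from $x$ to $y$. The process is \emph{irreducible} if $x\to y$ for all $x,y$. In that case $\bm q(A)=\tilde{\bm q}$ for every finite non-empty $A$ \cite[Corollary 1]{BH20}.

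As in \cite{BBHZ}, the process is \emph{non-singular} if each irreducible class contains a type whose number of children in that class is not almost surely one. It has \emph{finite range} if each row of $M$ has finitely many non-zero entries. An \emph{automorphism} is a bijection $\gamma$ of $\X$ which carries the offspring law of $x$ to that of $\gamma x$, for all $x$. The process is \emph{quasi-transitive} if a group of automorphisms has finitely many orbits on $\X$.

\subsection{Survival events}
Fix positive weights $\pi_x$ with sum one and let $\pr:=\sum_x\pi_x\pr_x$. Equalities and inclusions between events are understood up to $\pr$-null sets. Put
\[
\cL:=\{\Sv(A):A\subseteq\X\},\qquad u_E(x):=\pr_x(E)\quad(E\in\cL).
\]
Note that $\Sv(A\cup B)=\Sv(A)\cup\Sv(B)$. Let $h_A(x)$ be the $\pr_x$-probability that some individual has its type in $A$. The following lemma comes from the martingale argument in the proof of \cite[Theorem 2]{BBHZ}.

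\begin{lemma}\label{lem:basic}
Let $A,B\subseteq\X$ and $E=\Sv(A)$.
\begin{enumerate}[(i)]
\item $(1-u_E)^{\bm Z_n}$ converges almost surely to the indicator of $E^c$.
\item If $\inf_Bh_A>0$, in particular if $\inf_Bu_E>0$, then $\Sv(B)\subseteq E$.
\item If $u_E\le Ch_B$ for some constant $C$, then $E\subseteq\Sv(B)$.
\end{enumerate}
In particular, $E\mapsto1-u_E$ is a bijection from $\cL$ onto $\Ext$.
\end{lemma}

\section{The connected components of $S$}\label{sec:S}

Let $\Xl:=\{x:q_x(\{x\})<1\}$ be the set of types at which local survival is possible, and for $\bm s\in S$ let
\[
L(\bm s):=\{x\in\Xl:s_x<1\}.
\]

\begin{theorem}\label{th:S}
Suppose that the MGWBP is non-singular.
\begin{enumerate}[(i)]
\item If $\bm a,\bm b\in S$ satisfy $\bm a\le\bm b$ and $L(\bm a)=L(\bm b)$, then there is a continuous nondecreasing path in $S$ from $\bm a$ to $\bm b$.
\item The connected component of $\bm s$ in $S$ is $\{\bm s'\in S:L(\bm s')=L(\bm s)\}$. It is path connected and contains $\bm q(L(\bm s))$.
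\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:S}
Suppose that the MGWBP is non-singular.
\begin{enumerate}[(i)]
\item If $|S|<\cc$, then $S=\Ext$.
\item If the process is irreducible, then for every $x\in\X$,
\[
\{s_x:\bm s\in S\}=[q_x,\tilde q_x]\cup\{1\}.
\]
Thus $S=\{\bm q,\bm 1\}$ if $\bm q=\tilde{\bm q}$, and $|S|=\cc$ otherwise.
\end{enumerate}
\end{corollary}

The supercritical processes of \cite{TZ} have $\Xl=\emptyset$ and $\bm q\neq\bm 1$, so they too have $\cc$ fixed points.

\section{The number of extinction probability vectors}\label{sec:Ext}

We begin with a closure property which holds without any homogeneity.

\begin{proposition}\label{pro:limsup}
If the MGWBP is irreducible, then $\limsup_nE_n$ and $\bigcup_nE_n$ belong to $\cL$ whenever all $E_n$ do. The metric $\pr(E\triangle F)$ on $\cL$ is complete, and $\Ext$ is either countable or of cardinality $\cc$.
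\end{proposition}

\begin{theorem}\label{th:tri}
Suppose that the MGWBP is irreducible, non-singular and quasi-transitive, that it has finite range, and that $\E_x[|\bm Z_1|^{1+\delta}]<\infty$ for some $\delta\in(0,1]$ and all $x$. Then either $\Ext=\{\bm q,\bm 1\}$ or $|\Ext|=\cc$.
\end{theorem}

In other words, one set $A$ with $\bm q\ne\bm q(A)\ne\bm 1$ forces continuum many distinct vectors. The theorem applies, at every breeding rate, to the continuous-time BRW on a connected, locally finite, quasi-transitive graph. Indeed, its generations form an MGWBP with geometric offspring numbers and nearest-neighbour steps.

The proof is by contradiction. If $\cL$ is countable, it carries a compact topology, and this yields a non-trivial event $V$ whose translates form a discrete set. The translates of small probability then lie along finitely many rays. A spine estimate shows that $V$ is the event of survival in a set on which the stabiliser of $V$ has finitely many orbits. Such an event must strictly contain one of its own translates, and a counting argument rules this out.

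\section{Examples}\label{sec:ex}

\noindent\textbf{Example 1: An amenable process with $|\Ext|=\cc$.}
Let $\X$ be the lamplighter group, that is, the set of pairs $(f,k)$ where $f:\mathbb Z\to\{0,1\}$ has finite support and $k\in\mathbb Z$. An individual of type $(f,k)$ has two children. Independently, each of them replaces $k$ by $k+1$ with probability $48/50$, replaces $k$ by $k-1$ with probability $1/50$, and switches $f(k)$ with probability $1/50$. This process is transitive and satisfies the hypotheses of Theorem~\ref{th:tri}.

Let $F_n$ be the set of pairs for which $k$ and the support of $f$ lie in $[1,n]$. Only a fraction $2/n$ of its elements have a neighbour outside it. Hence the underlying graph is amenable, and so is the process in the sense of \cite[Section 2.1]{BZ14}.

As for the random walk with drift on this group \cite{KV}, the lamps left behind retain information. The sum of $4^{-k}$ over a generation is a supermartingale, because
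\[
2\Big(\frac{48}{50}\cdot\frac14+\frac1{50}\cdot4+\frac1{50}\Big)=0.68<1 .
\]
Starting from $k=1$, with probability at least $3/4$ no individual ever has $k\le0$. For $i\ge0$ let $f_i$ be the indicator of $\{-i\}$, let $x_i:=(f_i,1)$, and let $A_i:=\{(f,k):f=f_i\text{ on }(-\infty,0]\}$. For any set $I$ of indices, $q_{x_i}(\bigcup_{j\in I}A_j)$ is at most $1/4$ if $i\in I$ and at least $3/4$ otherwise. Therefore $|\Ext|=\cc$.

The drift matters here. The symmetric BRWs of \cite{Sta} have no weak survival phase on amenable graphs, and then $|\Ext|\le2$ by \cite[Corollary 3]{BBHZ}.

\medskip\noindent\textbf{Example 2: Irreducibility is needed.}
Let $\X=\mathbb Z$, and give each individual of type $x$ two children of type $x$ and one of type $x+1$. Then $q_x(A)$ equals $1$ if $x>\sup A$ and $0$ otherwise, so $\Ext$ is countably infinite. All the other hypotheses of Theorem~\ref{th:tri} hold.

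\section{Open questions}\label{sec:open}

We do not know whether Theorem~\ref{th:tri} remains true without the finite range and moment assumptions. The moment assumption is used only in Lemmas~\ref{lem:green} and~\ref{lem:slab}. Our argument does not cover BRWs in an i.i.d.\ random environment, for which a similar statement is suggested in \cite{BBHZ}.

The theorem also leaves open which alternative holds when $\bm q\ne\tilde{\bm q}$. For instance, is $|\Ext|=\cc$ throughout the weak survival phase of every symmetric BRW on a nonamenable group?

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results of Sections \ref{sec:prel} and \ref{sec:S}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $\mathcal F_n$ be the history up to generation $n$. Since $(1-u_E)^{\bm Z_n}=\pr(E^c\mid\mathcal F_n)$, \emph{(i)} is L\'evy's zero-one law. For $n\ge k$, the product $(1-h_A)^{\bm Z_n}$ is at least the conditional probability, given $\mathcal F_n$, that $A$ is not visited from generation $k$ on. So it tends to $1$ on $E^c$, that is,
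\[
\sum_yZ_{n,y}\,h_A(y)\to0\quad\text{almost surely on }\Sv(A)^c .
\]
This gives \emph{(ii)}. Applied to $B$, it shows under the hypothesis of \emph{(iii)} that $(1-u_E)^{\bm Z_n}\to1$ on $\Sv(B)^c$, and \emph{(i)} concludes. The last claim follows from \emph{(iii)}, as $u_{\Sv(B)}\le h_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:S}]
We use repeatedly that if $\bm s\in S$, $s_y=1$ and $y\to z$, then $s_z=1$.

\emph{(i)}. We first show that for every $x$ and every $t\in(a_x,b_x)$ there is $\bm s\in S$ with $\bm a\le\bm s\le\bm b$ and $s_x=t$. Let $D:=\{y:a_y<1\}$ and let $K\subseteq D$ be a finite set containing $x$. As in \cite{BH19}, we truncate the process: individuals with type outside $K$ are frozen, meaning that they persist and do not reproduce. Call the resulting process $\bm Z^K_n$, and let $\tau$ be the first generation with no type in $K$. For $\bm c\in[0,1]^\X$ put
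\[
s^K_y(\bm c):=\E_y\big[\bm c^{\bm Z^K_\tau};\ \tau<\infty\big].
\]
The vector $\bm s^K(\bm c)$ is continuous and nondecreasing in $\bm c$, and it satisfies $s_y=G_y(\bm s)$ for $y\in K$.

We claim that $\bm s^K(\bm c)=\bm c$ for $\bm c\in\{\bm a,\bm b\}$. Since $\bm c^{\bm Z_n^K}$ is a bounded martingale, it suffices to show that its limit vanishes on $\{\tau=\infty\}$. On this event some infinite line of descent stays in $K$, and it contains some type $y$ infinitely often. Almost surely $y\in\Xl$. Hence $y\in L(\bm a)=L(\bm b)$, and all entries of $\bm c$ on the irreducible class $C$ of $y$ are smaller than $1$. There are two cases.
\begin{itemize}
\item If $C\not\subseteq K$, an individual of type $y$ has a positive chance of a frozen descendant of some fixed type $z\in C\setminus K$. By L\'evy's zero-one law infinitely many of these appear, so the limit is $0$.
\item If $C\subseteq K$, some type in $C$ can have two children in $C$; otherwise non-singularity would give $y\notin\Xl$. So, for each $N$, an individual of type $y$ has a positive chance of having at least $N$ descendants in $C$ in a single generation. By L\'evy's zero-one law the limit is at most $(\max_{z\in C}c_z)^N$, and therefore it is $0$.
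\end{itemize}

By the claim and the intermediate value theorem, there is $\bm c$ on the segment from $\bm a$ to $\bm b$ with $s_x^K(\bm c)=t$, and $\bm a\le\bm s^K(\bm c)\le\bm b$. Let $K$ increase to $D$ and take a subsequential limit $\bm s$. Then $s_y=G_y(\bm s)$ on $D$ by continuity. Outside $D$ both sides equal $1$, because $\bm s\ge\bm a$. Thus $\bm s$ is as required.

Now take a maximal chain in the compact ordered set $\{\bm s\in S:\bm a\le\bm s\le\bm b\}$. It is closed, and $L$ is constant on it. The map $\bm s\mapsto\sum_x\pi_xs_x$ is continuous and strictly increasing on the chain. Its image has no gap, since by the first part a gap would allow us to enlarge the chain. The inverse map is the required path.

\emph{(ii)}. By \eqref{gap}, for $x\in\Xl$ the indicator of $\{s_x<1\}$ is continuous on $S$. So $L$ is constant on components.

Conversely, let $L(\bm s)=L(\bm s')$ and let $\bm r$ be the componentwise minimum of $\bm s$ and $\bm s'$. Then $\bm G(\bm r)\le\bm r$, so the iterates of $\bm r$ decrease to a fixed point $\bm r'$. If $y\in\Xl\setminus L(\bm s)$, then $r_z=1$ whenever $y\to z$, so $r'_y=1$. Hence $L(\bm r')=L(\bm s)$, and by \emph{(i)} both $\bm s$ and $\bm s'$ are joined to $\bm r'$ by paths.

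Finally, $q_x(L(\bm s))\le q_x(\{x\})<1$ for $x\in L(\bm s)$, while no type in $\Xl\setminus L(\bm s)$ leads to $L(\bm s)$. So $L(\bm q(L(\bm s)))=L(\bm s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
If $|S|<\cc$, each component is a single point, and this point is in $\Ext$ by Theorem~\ref{th:S}\emph{(ii)}. In the irreducible case $L(\bm q)=L(\tilde{\bm q})=\Xl$, so \emph{(ii)} follows from Theorem~\ref{th:S}\emph{(i)} and \eqref{gap}.
\end{proof}

\subsection{Limits of survival events}

From now on the process is irreducible, and $o$ is a fixed type. The reduction to finite sets in the next proof is similar to an argument of Hutchcroft \cite{Hut}.

\begin{proof}[Proof of Proposition~\ref{pro:limsup}]
Let $E_n=\Sv(A_n)$. We may assume that all $A_n$ are non-empty, so that every $E_n$ contains $E_o:=\Sv(\{o\})$. Outside $E_o$, each finite set is visited finitely often. There, survival in a set is equivalent to visiting infinitely many of its types.

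Let $K_n$ be finite sets increasing to $\X$. We can choose finite sets $B_n\subseteq A_n\setminus K_n$ such that, outside $E_o$, the events $E_n$ and $\{B_n\text{ is visited}\}$ differ by a set of probability at most $2^{-n}$. Each type belongs to finitely many $B_n$, so the Borel--Cantelli lemma gives
\[
\Sv\Big(\{o\}\cup\bigcup_nB_n\Big)=\limsup_nE_n .
\]
A countable union is the upper limit of a sequence which lists each event infinitely often. A Cauchy sequence converges to the upper limit of a suitable subsequence. So $\cL$ is a complete separable metric space, and such a space is countable or of cardinality $\cc$.
\end{proof}

Call a sequence in $\cL$ \emph{free} if none of its terms is contained in the union of the others. Its subfamilies then have distinct unions, so $|\cL|=\cc$. Call $F\in\cL$ \emph{absorbing} if there is $\varepsilon>0$ such that $E\in\cL$ and $\pr(E\setminus F)<\varepsilon$ imply $E\subseteq F$.

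\begin{lemma}\label{lem:count}
Suppose that $\cL$ is countable.
\begin{enumerate}[(i)]
\item If $E_n\in\cL$ and $\pr(E_n)\to0$, then $\bigcup_nE_n$ is the union of finitely many $E_n$.
\item For all $E\in\cL$ and $\eta>0$ there is an absorbing $F\supseteq E$ with $\pr(F\setminus E)<\eta$.
\item The coarsest topology on $\cL$ in which the sets $\{E:E\subseteq F\}$, $F$ absorbing, are open and closed is compact and metrisable.
\end{enumerate}
\end{lemma}

The topology in \emph{(iii)} is a version of the Lawson topology from the theory of continuous lattices \cite{Gie}.

\begin{proof}
\emph{(i)}. Otherwise we can choose $n_1<n_2<\cdots$ recursively so that
\[
\pr\Big(E_{n_k}\setminus\bigcup_{i<k}E_{n_i}\Big)>\sum_{i>k}\pr(E_{n_i})\qquad\text{for all }k.
\]
This subsequence is free, a contradiction.

\emph{(ii)}. The set $\{F\in\cL:F\supseteq E,\ \pr(F\setminus E)<\eta\}$ is non-empty, countable, and open in a closed subset of the complete metric space $\cL$. By Baire's theorem it has an isolated point $F$. If $\pr(E'\setminus F)$ is small, then $E'\cup F$ lies in this set and is close to $F$, so it equals $F$.

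\emph{(iii)}. Let $\iota(E)$ be the family of indicators of the relations $E\subseteq F$, for $F$ absorbing. By \emph{(ii)}, $\iota$ embeds $\cL$ in a countable product of copies of $\{0,1\}$. Suppose that $\iota(E_n)$ converges, and let $E:=\limsup_nE_n$. If $E_n\subseteq F$ for all large $n$, then $E\subseteq F$. Conversely, if $E\subseteq F$ then $\pr(E_n\setminus F)\to0$, so $E_n\subseteq F$ for all large $n$. Hence $\iota(E_n)\to\iota(E)$, and the image of $\iota$ is closed.
\end{proof}

\subsection{A discrete orbit}

In the rest of the paper we assume the hypotheses of Theorem~\ref{th:tri}. We also assume, aiming at a contradiction, that
\begin{equation}\label{ass}
\cL\text{ is countable and }\cL^*:=\cL\setminus\{\emptyset,\Sv(\X)\}\text{ is not empty.}
\end{equation}
By Proposition~\ref{pro:limsup}, refuting \eqref{ass} proves the theorem. The letters $c,C$ denote positive constants which may change from line to line.

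Let $\Gamma$ be a group of automorphisms with finitely many orbits. It acts on $\cL$ by $\gamma\Sv(A):=\Sv(\gamma A)$, and $u_{\gamma E}(\gamma x)=u_E(x)$. The action preserves inclusions and absorbing events, so it is by homeomorphisms for the topology of Lemma~\ref{lem:count}.

There are finitely many orbits of edges, and each edge can be reversed by a directed path of bounded length. So the graph metric $d$, with orientations ignored, is locally finite. Let $\rho$ be such that every type is within distance $\rho$ of $\Gamma o$. Since $u_E(x)\ge\pr_x(Z_{1,y}\ge1)u_E(y)$, we have the Harnack inequality
\begin{equation}\label{har}
u_E(x)\le C^{d(x,y)}u_E(y),\qquad E\in\cL,\quad x,y\in\X.
\end{equation}
In particular $u_E$ is positive when $E\neq\emptyset$, and $\pr(E_n)\to0$ if and only if $u_{E_n}(o)\to0$.

\begin{lemma}\label{lem:prime}
Let $H\le\Gamma$, let $B\subseteq\X$ be a finite union of $H$-orbits, and suppose that $E:=\Sv(B)\ne\emptyset$.
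\begin{enumerate}[(i)]
\item If $F\in\cL$ and $F\not\supseteq E$, then $\inf_{h\in H}\pr(hF)=0$.
\item If $F_1,F_2\in\cL$ and $E\subseteq F_1\cup F_2$, then $E\subseteq F_1$ or $E\subseteq F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\emph{(ii)}, $\inf_Bu_F=0$ in the situation of \emph{(i)}, and \eqref{har} gives the claim.

For \emph{(ii)}, note that $u_E\ge c$ on $B$. Thus $B=B_1\cup B_2$ with $u_{F_i}\ge c/2$ on $B_i$. The events $E_i:=\Sv(B_i)$ satisfy $E_i\subseteq F_i$ and $E_1\cup E_2=E$. Suppose that both differ from $E$.

We construct $P_n,P'_n\subsetneq E$ in $\cL$, starting from $P'_0:=\emptyset$. Given $P_n'$, use \emph{(i)} to find $h\in H$ such that $E_i\cup hP'_n\ne E$ for $i=1,2$, and put
\[
P_{n+1}:=h^{-1}E_1\cup P'_n,\qquad P'_{n+1}:=h^{-1}E_2\cup P'_n .
\]
Then $P_n\cup P_n'=E$ for $n\geq1$, and $P_k\supseteq P_n'$ for $k>n$. Hence $P_n\cup P_k=E$ whenever $k\ne n$.

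Let $N_n:=\Sv(B\cap\{u_{P_n}<c/2\})$. On the set in this definition $u_{P_k}>c/2$ for $k\ne n$. So Lemma~\ref{lem:basic}\emph{(ii)} gives $N_n\subseteq P_k$ for $k\ne n$, and it also gives $N_n\cup P_n=E$. Therefore $P_n$ contains all $N_k$ with $k\ne n$, but not $N_n$. The sequence $(N_n)$ is free, contradicting \eqref{ass}.
\end{proof}

Taking $H=\Gamma$ and $B=\X$, we see that every event in $\cL^*$ has translates of arbitrarily small probability. Also, the union of all its translates is a non-empty $\Gamma$-invariant element of $\cL$, so it equals $\Sv(\X)$ by Lemma~\ref{lem:basic}\emph{(ii)}.

Fix an absorbing $U\ne\Sv(\X)$, and $\varepsilon_0>0$ such that $u_E(o)\le\varepsilon_0$ implies $E\subseteq U$.

\begin{lemma}\label{lem:rays}
There is a $\Gamma$-orbit $\T\subseteq\cL^*$ for which $\T_0:=\{V\in\T:V\subseteq U\}$ has the following properties.
\begin{enumerate}[(i)]
\item For each $t>0$, only finitely many $V\in\T_0$ have $u_V(o)\ge t$.
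\item There are $g\in\Gamma$ and $T_1,\dots,T_k\in\T_0$ such that $\T_0=\{g^nT_r:n\ge0,\ 1\le r\le k\}$. For each $r$ the events $g^nT_r$, $n\in\mathbb Z$, are distinct.
\item There is $\kappa\ge1$ such that, for all $r$ and all integers $n\ge l$,
\begin{equation}\label{cover}
g^nT_r\subseteq\bigcup_{l\le i<l+\kappa}g^iT_r,\qquad\text{and hence}\qquad u_{g^nT_r}(o)\le Cu_{g^lT_r}(o).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)}. For an absorbing $U'$, the set $\mathcal K(U'):=\{E:E\subseteq U,\ E\not\subseteq U'\}$ is a compact subset of $\cL^*$. We claim that, if $u_{U'}(o)$ is small enough, it meets every orbit in $\cL^*$.

Each $E\in\cL^*$ has a translate $\gamma_0^{-1}E$ contained in $U'$ and a translate $\gamma_p^{-1}E$ not contained in $U'$. Interpolate by elements $\gamma_i$ with $d(\gamma_{i-1}o,\gamma_io)\le2\rho+1$. For the first $i$ with $\gamma_i^{-1}E\not\subseteq U'$, \eqref{har} gives $u_E(\gamma_io)\le Cu_{U'}(o)\le\varepsilon_0$. So $\gamma_i^{-1}E\in\mathcal K(U')$, as claimed.

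By compactness and Zorn's lemma, there is a minimal non-empty invariant set $\T$ which is closed in $\cL^*$. It is countable and locally compact, so it has an isolated point. Its non-isolated points form a closed invariant subset, which must be empty. Thus $\T$ is discrete, and by minimality it is a single orbit. Consequently $\T\cap\mathcal K(U')$ is finite for every absorbing $U'$. Choosing $U'$ with $u_{U'}(o)<t$ proves \emph{(i)}.

\emph{(ii)}. By \emph{(i)} and Lemma~\ref{lem:count}\emph{(i)}, the union $U^*$ of the members of $\T_0$ is the union of finitely many of them, say $V_1,\dots,V_p$. As $U^*\in\cL^*$, there is $g\in\Gamma$ such that $u_{gU^*}(o)$ is smaller than $\varepsilon_0$ and than every $u_{V_i}(o)$. Then $g\T_0\subseteq\T_0$ and $V_i\notin g\T_0$. So the events $g^nV_i$, $n\ge0$, are distinct for each $i$, and $\pr(g^nU^*)\to0$ by \emph{(i)}.

It follows that each member of $\T_0$ lies in only finitely many of the sets $g^n\T_0$. It is therefore of the form $g^nT$ with $n\geq0$ and $T\in\T_0\setminus g\T_0$. Such a $T$ has an infinite $g$-orbit. It also satisfies $u_T(go)>\varepsilon_0$, so there are finitely many of them by \eqref{har} and \emph{(i)}.

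\emph{(iii)}. For $l=0$, the inclusion follows from Lemma~\ref{lem:count}\emph{(i)} applied to $(g^nT_r)_{n\ge0}$. Translating by $g^l$ gives the general case, and the inequality follows from \eqref{har}.
\end{proof}

The next proof uses the index of commensurated subsets, a standard tool for group actions; see \cite{Cor}.

\begin{lemma}\label{lem:width}
There is a constant $C$ such that, for all $x\in\X$ and all small $t$, at most $C$ members $V$ of $\T$ satisfy $t/e<u_V(x)\le t$.
\end{lemma}

\begin{proof}
By \eqref{har} and translation we may take $x=o$. For $z\in\Gamma o$ and $t\le\varepsilon_0$, let $\T_z(t):=\{V\in\T:u_V(z)\le t\}$. By Lemma~\ref{lem:rays}\emph{(i)} and \eqref{har}, any two of these sets differ by a finite set. For such sets the index $[\mathcal A:\mathcal B]:=|\mathcal A\setminus\mathcal B|-|\mathcal B\setminus\mathcal A|$ is additive. Since $\T_{\gamma o}(t)=\gamma\T_o(t)$, we have $[\T_z(t):\T_z(t')]=[\T_o(t):\T_o(t')]$. Therefore $\chi(z):=[\T_z(t):\T_o(t)]$ does not depend on $t$.

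Let $F$ be the union of the members of $\T_o(t)$. For each $r$, apply \eqref{cover} with the least $l\geq0$ such that $g^lT_r\in\T_o(t)$. This gives $u_F(o)\le C_0t$, with $C_0$ independent of $t$.

Suppose that $u_F>t/e$ at all points of $\Gamma o$ within distance $n+\rho$ of $o$. Then $u_F\ge c_0t$ within distance $n$ of $o$, with $c_0$ independent of $n$ and $t$, and
\begin{equation}\label{asc}
C_0t\ge u_F(o)\ge\E_o\big[1-(1-c_0t)^{|\bm Z_n|}\big].
\end{equation}
The projection of the process on the $\Gamma$-orbits is an irreducible non-singular finite-type process which survives with positive probability. So it is supercritical, and we can fix $n$ with $c_0\E_o|\bm Z_n|>C_0$. Then \eqref{asc} fails for all small $t$.

Hence, for small $t$, there is $z\in\Gamma o$ with $d(o,z)\le n+\rho$ and $u_F(z)\le t/e$. This means that $\T_o(t)\subseteq\T_z(t/e)$, and so
\[
|\T_o(t)\setminus\T_o(t/e)|=[\T_z(t):\T_z(t/e)]\le\chi(z).
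\]
There are only finitely many possible $z$.
\end{proof}

\subsection{A spine estimate}

Fix $V:=T_1$, let $H$ be its stabiliser in $\Gamma$, and put
\[
u:=u_V,\qquad\ell:=-\log u,\qquad Y:=\{Hx:x\in\X\}.
\]
We call $\ell$ the \emph{level}. It is Lipschitz by \eqref{har}, and it is also a function on $Y$.

Write $T_r=\sigma_r^{-1}V$ with $\sigma_r\in\Gamma$. A type $x$ of large level can be written as $x=\gamma x_0$ with $d(o,x_0)\le\rho$, and then $\gamma^{-1}V=g^NT_r$ for some $r$ and $N\ge0$. Thus
\[
Hx=H\sigma_rg^{-N}x_0,\qquad u(x)=u_{g^NT_r}(x_0).
\]
So the points of $Y$ of large level lie on a finite number $k'$ of \emph{rays}, indexed by $(r,x_0)$. Consecutive points of a ray are at bounded distance in the quotient graph. By Lemma~\ref{lem:width} there is a constant $W$ with the following properties, at all large levels.
\begin{itemize}
\item[(W1)] A closed interval of length $2$ contains the levels of at most $W$ points of $Y$. For each $z\in\X$, it contains $-\log u_{V'}(z)$ for at most $W$ events $V'\in\T$.
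\item[(W2)] Two points of one ray whose levels differ by at most $\Delta$ are at distance at most $C(\Delta)$.
\end{itemize}
For (W2), note that by \eqref{cover} the points between them on the ray have levels in an interval of length $\Delta+C$, and use (W1).

If $v_1,\dots,v_n\in[0,1]$ have sum $v$, then $v-v^{1+\delta}\le1-\prod_i(1-v_i)\le\min(v,v^\delta)$. With \eqref{har} and the moment assumption, this gives
\begin{equation}\label{lin}
1\le\frac{Mu(x)}{u(x)}\le1+Cu(x)^\delta,\qquad
\frac{\partial G_x}{\partial s_y}(1-u)\ge m_{xy}\big(1-Cu(x)^\delta\big).
\end{equation}
In the spirit of \cite{LPP}, we define the \emph{spine} as the Markov chain $(X_n)$ on $\X$ with kernel
\[
Q(x,y):=\frac{m_{xy}u(y)}{Mu(x)} .
\]
Its transition probabilities along edges are bounded below. It is $H$-invariant, so it projects to an irreducible chain on $Y$. For $D\subseteq Y$, let $N_D(y,y')$ be the expected number of visits of this chain to $y'$, starting from $y$, before it leaves $D$. Put $\theta:=\delta/2$.

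\begin{lemma}\label{lem:green}
If $a$ is large enough, then $N_{\{\ell>a\}}(y,y)\le u(y)^{-\theta}$ for all $y\in Y$ with $\ell(y)>a$.
\end{lemma}

The idea is the following. If the bound fails, the spine is trapped near some level and rarely visits smaller levels. By \eqref{cover}, many other translates of $V$ follow it at a fixed difference of level. This produces shifted copies of the trap, and two nearby copies are incompatible.

\begin{proof}
Suppose that the bound fails for arbitrarily large $a$. We shall choose large constants $\lambda$, $J$, $n$ and $a$, in this order.

\smallskip\emph{Step 1: a trap.}
For some $b$, the maximum of $N_D(y,y)u(y)^\theta$ over the finite set $D:=\{a<\ell<b\}\subseteq Y$ is at least $1$. Let $y$ attain this maximum. An \emph{excursion} from $y$ is the path from $y$ until its first return. It leaves $D$ with probability $1/N_D(y,y)\le e^{-\theta a}$. If it is stopped on leaving $D$, its expected number of visits to $y'$ is
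\[
\frac{N_D(y,y')}{N_D(y,y)}\le\frac{N_D(y',y')}{N_D(y,y)}\le\Big(\frac{u(y)}{u(y')}\Big)^\theta .
\]
By (W1), for the stopped excursion,
\begin{equation}\label{exc}
\E\Big[\sum_ju(X_j)^\delta\Big]\le Ce^{-\delta a},\qquad
\E\big[\#\{j:\ell(X_j)\le\ell(y)-\lambda\}\big]\le Ce^{-\theta\lambda},
\end{equation}
where $j$ runs over the times before return or exit.

Let $p(y',\beta)$ be the probability that an excursion from $y'$ visits $\{\ell\ge\beta\}$. We have $p(y,\ell(y))=1$ and $p(y,b)\le e^{-\theta a}<1/n$. So there is $\beta$ with
\[
p(y,\beta)\ge1/n>p(y,\beta+1).
\]
A \emph{block} consists of $2n$ consecutive excursions from $y$, stopped on leaving $D$. Put $\eta:=e^{-\theta\lambda/2}$, and let $\mathcal A$ be the event that
\begin{itemize}
\item the block is completed inside $D$;
\item its first $n$ excursions avoid $\{\ell\ge\beta+1\}$;
\item one of its last $n$ excursions visits $\{\ell\ge\beta\}$;
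\item it makes at most $\eta n$ visits to $\{\ell\le\ell(y)-\lambda\}$.
\end{itemize}
By independence of the excursions, \eqref{exc} and Markov's inequality, the probability of $\mathcal A$ is at least $\frac14(1-e^{-1})-2C\eta-2ne^{-\theta a}$. This is at least $1/8$ for large $\lambda$ and $a$.

\smallskip\emph{Step 2: translates which follow the spine.}
Start the spine at a type $x$ in the orbit $y$. Write $x=\gamma x_0$ and $\gamma^{-1}V=g^NT_r$ as above. For $1\le i\le J\kappa$ consider the distinct events $V^i:=\gamma g^{N-i}T_r\in\T$, and put
\[
u_i:=u_{V^i},\qquad R^i:=u_i/u .
\]
By \eqref{har}, $R^i(x)\le C(J)$. By \eqref{cover}, $V$ is contained in the union of any $\kappa$ consecutive $V^i$. Hence, at every type, at least $J$ of the functions $R^i$ are at least $1/\kappa$.

Let $Q^i$ be defined like $Q$, with $u_i$ in place of $u$. The process
\[
L^i_j:=R^i(x)\prod_{l<j}\frac{Q^i(X_l,X_{l+1})}{Q(X_l,X_{l+1})}
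\]
is a positive martingale under $Q$. The first part of \eqref{lin} holds for $u_i$ as well as for $u$, so
\begin{equation}\label{err}
\Big|\log\frac{L_j^i}{R^i(X_j)}\Big|\le C\sum_{l<j}\big(1+R^i(X_l)^\delta\big)\,u(X_l)^\delta .
\end{equation}
By Doob's inequality there is $\Lambda=\Lambda(J)$ such that, with probability at least $9/10$, no $L^i$ ever exceeds $\Lambda$. Choose $\varepsilon>0$ with $C(1+(6\Lambda)^\delta)\varepsilon\le1/10$, where $C$ is as in \eqref{err}.

Run $K$ consecutive blocks, stopping everything on leaving $D$. Say that a block starting at time $\tau$ is \emph{unstable for $i$} if $L^i_\tau\ge1/(2\kappa)$ and if, given the past, $L^i/L^i_\tau$ leaves $(1/2,2)$ during the block with probability larger than $1/(100J\kappa)$.

The function $\varphi(t):=\log(1+t)$ is increasing and concave, and
\[
\varphi(t)\le\varphi(t_0)+\varphi'(t_0)(t-t_0)-c
\qquad\text{if } t_0\ge\frac1{2\kappa}\text{ and }\frac t{t_0}\notin\Big(\frac12,2\Big).
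\]
By optional stopping, in a block which is unstable for $i$ the nonnegative supermartingale $\varphi(L^i)$ has a conditional expected decrease of at least $c(J)>0$. As $\varphi(L^i_0)\le C(J)$, the expected number of blocks which are unstable for some $i$ is bounded in terms of $J$ alone. We can therefore fix $K=K(J)$ so that, with probability at least $9/10$, some block is unstable for no $i$.

By Step 1, with probability tending to $1$ as $a\to\infty$, all $K$ blocks are completed and the sum of $u^\delta$ along them is at most $\varepsilon$. If moreover no $L^i$ exceeds $\Lambda$, then induction on $j$ shows that the left side of \eqref{err} stays below $1/10$.

All these events occur together with positive probability. Take such an outcome, and let $z$ be the type at the start of a block which is unstable for no $i$. Put
\[
I:=\{i:R^i(z)\ge1/\kappa\},\qquad t_i:=\log R^i(z).
\]
Then $|I|\ge J$, and for $i\in I$ we have $-\log\kappa\le t_i\le\log(2\Lambda)$ and $L^i\ge1/(2\kappa)$ at the start of that block.

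Now consider one block started from $z$, and let $Q_z$, $Q_z^i$ be the laws of the chains started there. With $Q_z$-probability at least $99/100$, the densities of all $Q^i_z$, $i\in I$, with respect to $Q_z$ stay in $(1/2,2)$ throughout the block. If in addition the sum of $u^\delta$ along the block is at most $\varepsilon$, then \eqref{err} for the chain started at $z$ shows by induction that
\begin{equation}\label{follow}
|\log R^i(X_j)-t_i|\le1\qquad\text{throughout the block, for all }i\in I .
\end{equation}
For large $a$, these events and $\mathcal A$ occur together with $Q_z$-probability at least $1/10$. Consequently, for each $i\in I$,
\begin{equation}\label{copy}
Q^i_z\big(\mathcal A\text{ and \eqref{follow} hold}\big)\ge1/20 .
\end{equation}

\smallskip\emph{Step 3: two copies of the trap.}
Write $V^i=\gamma_iV$. Under $Q^i_z$, the process $H\gamma_i^{-1}X_j$ is our chain on $Y$, and its level is $\ell(X_j)-\log R^i(X_j)$. On the event in \eqref{copy}, at the starts of the first $n$ excursions it is at points whose level is within $1$ of $\ell(y)-t_i$. There are at most $W$ such points.

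Put $n':=\lceil n/W\rceil$ and $p_0:=1/(20W)$. It follows that for each $i\in I$ there is $y_i\in Y$, with $|\ell(y_i)-\ell(y)+t_i|\le1$, such that the chain on $Y$, from a suitable starting point, does both of the following with probability at least $p_0$.
\begin{itemize}
\item[(a)] It visits $y_i$ at least $n'$ times before visiting $\{\ell\ge\beta-t_i+2\}$.
\item[(b)] After the first $n'$ of these visits, it visits $\{\ell\ge\beta-t_i-1\}$ at a time when it has made at most $\eta n$ visits to $\{\ell\le\ell(y)-t_i-\lambda-1\}$.
\end{itemize}
By (a) and the Markov property, $(1-p(y_i,\beta-t_i+2))^{n'-1}\ge p_0$. For $n\ge2W$ this gives
\begin{equation}\label{rare}
p(y_i,\beta-t_i+2)\le C_1/n,\qquad C_1:=2W\log(20W).
\end{equation}

Take $J>k'W(\lambda+4)$. By (W1) for the events $V^i$ at $z$, there are $i,j\in I$ such that $y_i$ and $y_j$ lie on the same ray and $t_j-t_i\ge\lambda+3$. Then
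\[
\ell(y_j)\le\ell(y)-t_i-\lambda-1,\qquad\beta-t_j+2\le\beta-t_i-1 .
\]
The difference $t_j-t_i$ is bounded in terms of $J$. So by (W2), an excursion from $y_i$ visits $y_j$ with probability at least $c(J)>0$.

Suppose that (a) and (b) occur for $i$. Then either the first $n'-1$ excursions from $y_i$ all miss $y_j$, or one of the first $\eta n$ excursions from $y_j$ visits $\{\ell\ge\beta-t_j+2\}$. Using \eqref{rare} for $j$, we obtain
\[
p_0\le(1-c(J))^{n'-1}+C_1\eta .
\]
The constants $p_0$ and $C_1$ depend only on $W$. So this inequality is false if $\lambda$ is large and $n$ is large given $J$.
\end{proof}

\begin{lemma}\label{lem:slab}
There is a finite union $B$ of $H$-orbits such that $V=\Sv(B)$.
\end{lemma}

\begin{proof}
Write $V=\Sv(A)$, and call an individual \emph{good} if its progeny survives in $A$. An individual is good if and only if it has a good child. The probability that an individual of type $x$ has exactly one good child, and that this child has type $y$, is
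\[
\frac{\partial G_x}{\partial s_y}(1-u)\,u(y)\ \ge\ u(x)\big(1-Cu(x)^\delta\big)Q(x,y),
\]
by \eqref{lin}, provided that $u(x)$ is small.

Fix a large $a$, put $B_0:=\{x\in\X:\ell(x)\le a\}$, and let $\tau$ be the hitting time of $B_0$ by the spine. We follow the good line of descent for as long as it is unique, until it enters $B_0$ or reaches generation $n$. Iterating the last inequality, we get for $x\notin B_0$
\begin{equation}\label{uniq}
u(x)\,\E^Q_x\Big[\prod_{j<\tau\wedge n}\big(1-Cu(X_j)^\delta\big)\Big]\le h_{B_0}(x)+w_n .
\end{equation}
Here $w_n$ is the probability that generation $n$ has exactly one good individual, and that $u\le1/2$ at its type.

Let $\Pi_n:=(1-u)^{\bm Z_n}$. Given generation $n$, its members are good independently, so $w_n\le2\,\E_x[\Pi_n\log(1/\Pi_n)]$. This tends to $0$ by Lemma~\ref{lem:basic}\emph{(i)}. On the other hand, by Lemma~\ref{lem:green} and (W1), the expectation in \eqref{uniq} is at least
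\[
1-C\sum_{y\in Y:\,\ell(y)>a}N_{\{\ell>a\}}(y,y)\,u(y)^\delta\ \ge\ 1-Ce^{-\theta a}\ \ge\ \frac12 .
\]
Hence $u\le2h_{B_0}$ everywhere, and Lemma~\ref{lem:basic}\emph{(iii)} gives $V\subseteq\Sv(B_0)$.

Let $a'-a$ be a Lipschitz constant of $\ell$, and put $B:=\{x\in\X:a<\ell(x)\le a'\}$. By (W1), this is a finite union of $H$-orbits. Lemma~\ref{lem:basic}\emph{(ii)} gives $\Sv(\{\ell\le a'\})\subseteq V$. In particular $\Sv(B)\subseteq V$ and $\Sv(\X)=V\cup\Sv(\{\ell>a'\})$. Since $V\ne\Sv(\X)$, Lemma~\ref{lem:prime}\emph{(ii)}, applied to $\Gamma$ and $\X$, shows that $\Sv(\{\ell>a'\})=\Sv(\X)$.

A line of descent from $B_0$ to $\{\ell>a'\}$ passes through $B$. Therefore $h_B\ge u_{\Sv(\X)}\ge c$ on $B_0$. By Lemma~\ref{lem:basic}\emph{(ii)}, $V\subseteq\Sv(B_0)\subseteq\Sv(B)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:tri}]
Assume \eqref{ass}, and let $V$, $H$ and $B$ be as above. By \eqref{cover},
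\[
V\subseteq g^{-1}V\cup\dots\cup g^{-\kappa}V .
\]
By Lemmas~\ref{lem:slab} and \ref{lem:prime}\emph{(ii)}, $V\subseteq g^{-j}V$ for some $j\ge1$. Thus $V':=g^jV$ is contained in $V$, and $V'\ne V$ by Lemma~\ref{lem:rays}\emph{(ii)}.

For $F\in\cL$ let $\mathcal D(F):=\{T\in\T:T\subseteq F\}$. The set $\mathcal D(V)$ is contained in $\T_0$, and $g^j\mathcal D(V)=\mathcal D(V')\subseteq\mathcal D(V)$. So $\mathcal D(V)$ is infinite. As $\T_0$ is a finite union of forward orbits of $g^j$, the set $\mathcal D(V)\setminus\mathcal D(V')$ is finite, with $p$ elements say.

Every $h\in H$ preserves $\mathcal D(V)$, so $\mathcal D(V)\setminus\mathcal D(hV')$ also has $p$ elements. Fix $p+1$ members of $\mathcal D(V)$. For each $h\in H$, at least one of them is contained in $hV'$. Hence
\[
\inf_{h\in H}\pr(hV')>0 .
\]
Since $V'\not\supseteq V=\Sv(B)$, this contradicts Lemma~\ref{lem:prime}\emph{(i)}. So \eqref{ass} is false, and the theorem follows from Proposition~\ref{pro:limsup}.
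\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHZ} D.~Bertacchi, P.~Braunsteins, S.~Hautphenne and F.~Zucca, Extinction probabilities in branching processes with countably many types: a general framework, arXiv:2011.10071, 2020.

\bibitem{BZ14} D.~Bertacchi and F.~Zucca, Strong local survival of branching random walks is not monotone, \emph{Adv. Appl. Probab.} \textbf{46}(2): 400--421, 2014.

\bibitem{BZ20} D.~Bertacchi and F.~Zucca, Branching random walks with uncountably many extinction probability vectors, \emph{Braz. J. Probab. Stat.} \textbf{34}(2): 426--438, 2020.

\bibitem{BH19} P.~Braunsteins and S.~Hautphenne, Extinction in lower Hessenberg branching processes with countably many types, \emph{Ann. Appl. Probab.} \textbf{29}(5): 2782--2818, 2019.

\bibitem{BH20} P.~Braunsteins and S.~Hautphenne, The probabilities of extinction in a branching random walk on a strip, \emph{J. Appl. Probab.} \textbf{57}(3): 811--831, 2020.

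\bibitem{Cor} Y.~Cornulier, Group actions with commensurated subsets, wallings and cubings, arXiv:1302.5982, 2013.

\bibitem{Gie} G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove and D.~S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge Univ. Press, 2003.

\bibitem{Hut} T.~Hutchcroft, Transience and recurrence of sets for branching random walk via non-standard stochastic orders, arXiv:2011.06402, 2020.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} \textbf{11}(3): 457--490, 1983.

\bibitem{KW} V.~A.~Kaimanovich and W.~Woess, Boundary and entropy of space homogeneous Markov chains, \emph{Ann. Probab.} \textbf{30}(1): 323--363, 2002.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} \textbf{23}(3): 1125--1138, 1995.

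\bibitem{Moy} J.~E.~Moyal, Multiplicative population chains, \emph{Proc. Roy. Soc. London Ser. A} \textbf{266}: 518--526, 1962.

\bibitem{Sta} A.~Stacey, Branching random walks on quasi-transitive graphs, \emph{Combin. Probab. Comput.} \textbf{12}(3): 345--358, 2003.

\bibitem{TZ} J.~Tan and M.~Zhang, Characterization of fixed points of infinite-dimensional generating functions, arXiv:2307.02981, 2023.

\end{thebibliography}

\end{document}
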